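\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\co}{\mathbf{co}}
\newcommand{\B}{\mathbf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Operator $p$-compactness via finite matrices]{Operator $p$-compactness via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'avez-Dom\'inguez, Dimant and Galicer proved that operator $p$-compact mappings, defined through completely right $p$-nuclear factorizations, are exactly those that send the matrix unit ball into a closed $p$-absolutely matrix convex hull, with equality of norms. For $p=\infty$ this identifies them with Webster's operator compact mappings. We give a short proof, the same for all $1\le p\le\infty$, which uses only series of finite matrices and the compactness of a product of finite-dimensional balls.
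\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Grothendieck \cite{Grothendieck}, every compact subset of a Banach space lies in the closed absolutely convex hull of a null sequence. Sinha and Karn \cite{Sinha-Karn} obtained a scale of stronger conditions by using $p$-summable sequences, with coefficients taken from the unit ball of $\ell_{p'}$. The resulting $p$-compact mappings also have a description with no reference to sets: they form the surjective hull of the right $p$-nuclear mappings \cite{DPS,Pietsch}. Correspondingly, Lassalle and Turco \cite{Lassalle-Turco} identified the $p$-compact sets with the sets that are compact, in the sense of Carl and Stephani \cite{Carl-Stephani}, with respect to the right $p$-nuclear ideal.

Both descriptions make sense for operator spaces. Webster \cite{Webster-thesis,Webster} introduced a matricial form of Grothendieck's condition and the associated \emph{operator compact} mappings. Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG} extended Webster's hulls to every $p$, and defined \emph{operator $p$-compact} mappings by a factorization involving a completely right $p$-nuclear mapping. Their main theorem \cite[Thm.~3.11]{CDG} says that the two approaches give the same mappings and the same norm. The sequel \cite{CDG-revisiting} adopts the geometric description as the definition and refers to \cite{CDG} for the equivalence; an associated approximation property is studied in \cite{CDG-AP}.

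The purpose of this note is to give a simpler proof of that theorem. The longer half consists in producing a nuclear mapping from a hull. In \cite{CDG} this mapping is defined on the dual of $S_p$. Its nuclear norm is estimated by introducing weak vector-valued Schatten spaces and proving a complete quotient theorem for them \cite[Lemma~2.4, Thm.~2.5, Cor.~2.6]{CDG}, and the closed hull is computed by a weak$^*$ argument \cite[Remark~3.10]{CDG}. The cases $p=1$ and $p=\infty$ are then treated separately by means of an embedding lemma for biduals (see \cite{CDG-tensor}). The latter case also uses the finite generation of a tensor norm and the local reflexivity of $S_\infty$.

All of this can be avoided by choosing another domain. We expand the matrix that generates the hull as an absolutely convergent series of finite matrices, and give each term its own coordinate in an $\ell_\infty$-sum of finite-dimensional Schatten classes. On this space the required mapping is nuclear by definition. The image of each matrix ball is compact, so it contains the closed hull as soon as it contains the hull. The closure never has to be computed, and no value of $p$ is exceptional.

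This construction, Proposition~\ref{prop:hull-to-nuclear}, is the new step. Its two-summand precursor is the use of $G_1\oplus_\infty G_2$ in \cite[Prop.~3.3]{CDG} to prove the triangle inequality. The other half, Proposition~\ref{prop:nuclear-to-hull}, is the block-diagonal argument of \cite[Thm.~2.3]{CDG}, which is classical for Banach spaces (cf.\ \cite[Sec.~6.2]{Ryan}), applied directly to the hull. The final passage to a quotient is as in \cite{CDG} and goes back to \cite{Sinha-Karn}. No result of \cite{CDG} is assumed.

Section~\ref{sec:prelim} fixes the notation and lists the standard facts we need. Section~\ref{sec:nuclear} compares nuclear mappings with hulls, and Section~\ref{sec:compact} deduces the theorem. Two by-products are recorded at the end.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Effros-Ruan,Pisier-book} for operator spaces, all of which are taken to be complete. We fix $1\le p\le\infty$, with conjugate exponent $p'$. The dual of $E$ is $E'$, and $B_E$ is its closed unit ball. A subscript $n$ on a mapping denotes its $n$-th amplification; superscripts $m$ and $k$ index sequences.

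A \emph{matrix set} in $E$ is a sequence $\mathbf K=(K_n)$ with $K_n\subset M_n(E)$. Inclusions, closures and images are taken level by level. The \emph{matrix unit ball} is $\B_E=(B_{M_n(E)})_n$. The $\ell_\infty$-sum $G$ of a sequence of operator spaces $G^m$ is normed so that $B_{M_n(G)}=\prod_m B_{M_n(G^m)}$.

Let $S_p[F]$ be Pisier's vector-valued Schatten space \cite{Pisier-Asterisque}. Thus $S_\infty[F]=S_\infty\widehat\otimes_{\min}F$ and $S_1[F]=S_1\widehat\otimes_{\mathrm{proj}}F$, where $S_\infty$ is the space of compact operators on $\ell_2$, and the other spaces are obtained by complex interpolation. The elements of $S_p[F]$ are infinite matrices $Y=(y_{ij})$ with entries in $F$. Such a matrix is \emph{finite} if it is supported in some $N\times N$ upper left corner, and $S_p^N[F]$ is the subspace of matrices supported in that corner. For $F=\mathbb C$ we write $S_p$ and $S_p^N$. We use two elementary properties, valid for every exponent.
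\begin{enumerate}
\item[(S1)] The finite matrices are dense in $S_p[F]$, and each entry $y_{ij}$ depends continuously on $Y$.
\item[(S2)] Truncation to a corner is completely contractive, and shifting a matrix down the diagonal is completely isometric.
\end{enumerate}
At the endpoints these are immediate from the definitions, and they pass to the other exponents by interpolation; see \cite[Chap.~1]{Pisier-Asterisque}.

We regard $\sigma\in M_n(S_{p'})$ as an infinite matrix with entries $\sigma_{ij}\in M_n$. If $\sigma$ is finite and $Y\in S_p[F]$, we set
\[
\pair{\sigma}{Y}=\sum_{i,j}\sigma_{ij}\otimes y_{ij}\in M_n(F).
\]
This finite sum is denoted by $(\sigma\otimes id)Y$ in \cite{CDG}.

The operator space Chevet--Saphar norm of $u\in E\otimes F$ is
\[
d_p^o(u)=\inf\Big\{\n{(x_{ij})}_{S_{p'}^N\otimes_{\min}E}\,\n{(y_{ij})}_{S_p^N[F]}\;:\;N\in\mathbb N,\ u=\sum_{i,j=1}^N x_{ij}\otimes y_{ij}\Big\}.
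\]
It is a norm and it dominates the minimal tensor norm \cite{CD}. We need nothing else about it. When $E=G'$, we view tensors as finite-rank mappings. Since $S_{p'}^N\otimes_{\min}G'=\CB(G,S_{p'}^N)$ isometrically \cite[Sec.~8.1]{Effros-Ruan}, the definition reads
\begin{equation}\label{eq:dp}
d_p^o(u)=\inf\big\{\n{U}_{\cb}\n{Y}_{S_p[F]}\;:\;u=\pair{U(\cdot)}{Y}\big\},
\end{equation}
with $N\in\mathbb N$, $U\in\CB(G,S_{p'}^N)$ and $Y\in S_p^N[F]$. For any such representation, $u_ng=\pair{U_ng}{Y}$ for all $g\in M_n(G)$.

Both halves of the proof start from the following familiar fact.

\begin{lemma}\label{lem:series}
Let $D$ be a dense subspace of a Banach space $X$, let $(c_m)$ be positive numbers, and let $x\in X$ with $\n{x}<c_1$. Then $x=\sum_m x^m$ with $x^m\in D$ and $\n{x^m}<c_m$.
\end{lemma}

\begin{proof}
Suppose that $r=x-\sum_{k<m}x^k$ has norm less than $c_m$. Take $x^m\in D$ so close to $r$ that $\n{x^m}<c_m$ and $\n{r-x^m}<\min\{c_{m+1},1/m\}$, and continue.
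\end{proof}

\section{Completely right $p$-nuclear mappings and matrix hulls}\label{sec:nuclear}

In this section we compare the two objects that enter the theorem. Both are taken from \cite[Defs.~2.1 and 3.9]{CDG}.

\begin{definition}
Let $J:G'\widehat\otimes_{d_p^o}F\to\CB(G,F)$ be the canonical contraction. The mappings in its range $\mathcal N_o^p(G,F)$ are called \emph{completely right $p$-nuclear}, and
\[
\nu_o^p(\Theta)=\inf\{d_p^o(u):Ju=\Theta\}.
\]
\end{definition}

\begin{definition}
The \emph{$p$-absolutely matrix convex hull} of $Y\in S_p[F]$ is the matrix set $\co_p(Y)$ with levels
\[
\big(\co_p(Y)\big)_n=\big\{\pair{\sigma}{Y}:\sigma\in B_{M_n(S_{p'})},\ \sigma\text{ finite}\big\}.
\]
A matrix set in $F$ is \emph{operator $p$-compact} if it is contained in $\overline{\co_p(Y)}$ for some $Y\in S_p[F]$.
\end{definition}

We first pass from a mapping to a hull.

\begin{proposition}\label{prop:nuclear-to-hull}
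If $\Theta\in\mathcal N_o^p(G,F)$ and $\nu_o^p(\Theta)<1$, then $\Theta(\B_G)\subset\overline{\co_p(Y)}$ for some $Y$ with $\n{Y}_{S_p[F]}<1$.
\end{proposition}

\begin{proof}
Write $\Theta=Ju$ with $d_p^o(u)<1$, and choose $t_m>0$ with $\sum_m t_m<1$ and $d_p^o(u)<t_1^2$. By Lemma~\ref{lem:series}, $u=\sum_m u^m$ with $u^m\in G'\otimes F$ and $d_p^o(u^m)<t_m^2$. By \eqref{eq:dp} and rescaling,
\[
u^m=\pair{U^m(\cdot)}{Y^m},\qquad \n{U^m}_{\cb}\le t_m,\qquad \n{Y^m}_{S_p[F]}\le t_m.
\]
By (S2) we may assume that $Y^m$ and the values of $U^m$ are supported in the $m$-th of a sequence of disjoint finite diagonal blocks. Then $Y=\sum_m Y^m$ has norm less than $1$ and agrees with $Y^m$ on the $m$-th block. For $g\in B_{M_n(G)}$, the matrices $\sigma^k=\sum_{m\le k}U^m_ng$ are finite and belong to $B_{M_n(S_{p'})}$, and
\[
\pair{\sigma^k}{Y}=\sum_{m\le k}u^m_ng\longrightarrow\Theta_ng\qquad(k\to\infty).\qedhere
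\]
\end{proof}

In the opposite direction we obtain an inclusion with no closure on the right-hand side.

\begin{proposition}\label{prop:hull-to-nuclear}
If $\n{Y}_{S_p[F]}<1$, then $\overline{\co_p(Y)}\subset\Theta(\B_G)$ for some operator space $G$ and some $\Theta\in\mathcal N_o^p(G,F)$ with $\nu_o^p(\Theta)<1$.
\end{proposition}

\begin{proof}
By (S1) and Lemma~\ref{lem:series}, $Y=\sum_mY^m$ with $Y^m\in S_p^{N_m}[F]$ and $\sum_m\n{Y^m}<1$. Let $G$ be the $\ell_\infty$-sum of the spaces $S_{p'}^{N_m}$, and define
\begin{equation}\label{eq:Theta}
\Theta g=\sum_m\pair{g^m}{Y^m},\qquad g=(g^m)_m\in G.
\end{equation}
The coordinate mappings of $G$ are complete contractions, so by \eqref{eq:dp} the $m$-th summand has $d_p^o$-norm at most $\n{Y^m}$. Hence the series converges in $G'\widehat\otimes_{d_p^o}F$, and therefore in $\CB(G,F)$, and $\nu_o^p(\Theta)\le\sum_m\n{Y^m}<1$.

Fix $n$. The ball $B_{M_n(G)}$ is a product of finite-dimensional balls, so it is compact in the product topology. On it, $\Theta_n$ is a uniform limit of linear functions of finitely many coordinates, and so is continuous. Thus $\Theta_n(B_{M_n(G)})$ is compact, and it suffices to show that it contains $(\co_p(Y))_n$.

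Given a finite $\sigma\in B_{M_n(S_{p'})}$, let $g^m$ be its $N_m\times N_m$ corner. Then $g=(g^m)_m\in B_{M_n(G)}$ by (S2), and by (S1)
\[
\Theta_ng=\sum_m\pair{\sigma}{Y^m}=\pair{\sigma}{Y}.\qedhere
\]
\end{proof}

\section{Operator $p$-compact mappings}\label{sec:compact}

For $\Theta\in\CB(G,F)$, let $\pi:G\to G/\ker\Theta$ be the quotient mapping, and let $\widetilde\Theta$ be the injective mapping with $\widetilde\Theta\pi=\Theta$. The next definition is \cite[Def.~3.2]{CDG}.

\begin{definition}
A mapping $T\in\CB(E,F)$ is \emph{operator $p$-compact} if it factors as
\begin{equation}\label{eq:factor}
T:\ E\xrightarrow{\ R\ }G/\ker\Theta\xrightarrow{\ \widetilde\Theta\ }F,
\end{equation}
where $G$ is an operator space, $\Theta\in\mathcal N_o^p(G,F)$ and $\n{R}_{\cb}\le1$. The infimum of $\nu_o^p(\Theta)$ over these factorizations is denoted by $\kappa_p^o(T)$.
\end{definition}

We can now prove the theorem of Ch\'avez-Dom\'inguez, Dimant and Galicer.

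\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and $T\in\CB(E,F)$. The mapping $T$ is operator $p$-compact if and only if the matrix set $T(\B_E)$ is operator $p$-compact. In that case
\begin{equation}\label{eq:main}
\kappa_p^o(T)=\inf\big\{\n{Y}_{S_p[F]}:T(\B_E)\subset\overline{\co_p(Y)}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
With the convention $\inf\emptyset=\infty$, the whole statement is contained in \eqref{eq:main}. Both sides are positively homogeneous in $T$, so it is enough to show that one is less than $1$ exactly when the other is.

Suppose that \eqref{eq:factor} holds with $\nu_o^p(\Theta)<1$, and take $Y$ from Proposition~\ref{prop:nuclear-to-hull}. If $x\in M_n(E)$ and $\n{x}<1$, then $R_nx=\pi_ng$ for some $g\in B_{M_n(G)}$. So $T_nx=\Theta_ng$ lies in the $n$-th level of $\overline{\co_p(Y)}$. By continuity the same is true when $\n{x}=1$.

Conversely, suppose that $T(\B_E)\subset\overline{\co_p(Y)}$ with $\n{Y}<1$. Proposition~\ref{prop:hull-to-nuclear} gives $T(\B_E)\subset\Theta(\B_G)$ with $\nu_o^p(\Theta)<1$. In particular, the range of $T$ lies in that of $\widetilde\Theta$, and $R=\widetilde\Theta^{-1}T$ is a well-defined linear mapping. If $x\in B_{M_n(E)}$, then $T_nx=\Theta_ng$ for some $g\in B_{M_n(G)}$, so $\n{R_nx}=\n{\pi_ng}\le1$. Thus \eqref{eq:factor} holds and $\kappa_p^o(T)<1$.
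\end{proof}

For $p=\infty$, the condition on $T(\B_E)$ is Webster's definition of an operator compact mapping. For completeness we add the consequence that gives this class its matrix norms, using the lifting argument of \cite[Props.~3.7 and 3.8]{CDG}. Every $E$ admits a complete $1$-quotient mapping $Q:Z\to E$ with $Z$ projective \cite[Prop.~2.12.2 and Chap.~24]{Pisier-book}. Projectivity means that, for each $\varepsilon>0$, every complete contraction from $Z$ into a quotient space has a lifting of $\cb$-norm at most $1+\varepsilon$.

\begin{corollary}
With $Q$ as above and $T\in\CB(E,F)$, the matrix set $T(\B_E)$ is operator $p$-compact if and only if $TQ\in\mathcal N_o^p(Z,F)$, and then $\kappa_p^o(T)=\nu_o^p(TQ)$.
\end{corollary}

\begin{proof}
We have $T(\B_E)\subset\overline{TQ(\B_Z)}$. Hence Proposition~\ref{prop:nuclear-to-hull} and Theorem~\ref{thm:main} give $\kappa_p^o(T)\le\nu_o^p(TQ)$ whenever $TQ\in\mathcal N_o^p(Z,F)$. Conversely, given \eqref{eq:factor}, lift $RQ$ to $L:Z\to G$ with $\n{L}_{\cb}\le1+\varepsilon$. Then $TQ=\Theta L$. Replacing $U$ by $UL$ in \eqref{eq:dp} and passing to completions shows that $\Theta L\in\mathcal N_o^p(Z,F)$ and $\nu_o^p(\Theta L)\le(1+\varepsilon)\nu_o^p(\Theta)$.
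\end{proof}

So $T\mapsto TQ$ embeds the operator $p$-compact mappings isometrically in the operator space $\mathcal N_o^p(Z,F)$. The induced matrix norms are those chosen in \cite{CDG}.

\section*{Some final remarks}

The two propositions of Section~\ref{sec:nuclear} apply to any matrix set $\mathbf K$ in $F$, whether or not it is the image of a ball. They give
\[
\inf\big\{\n{Y}_{S_p[F]}:\mathbf K\subset\overline{\co_p(Y)}\big\}=\inf\big\{\nu_o^p(\Theta):\mathbf K\subset\Theta(\B_G)\big\},
\]
where $G$ and $\Theta\in\mathcal N_o^p(G,F)$ both vary. The left-hand side is the measure of operator $p$-compactness of \cite[Sec.~3]{CDG-revisiting}.

The proof also yields a formula for the norm that involves only finite matrices and no closure. For any finite matrices $Y^m$ with summable norms, the mapping \eqref{eq:Theta} satisfies $\nu_o^p(\Theta)\le\sum_m\n{Y^m}$. It sends $B_{M_n(G)}$ onto the set of sums $\sum_m v^m$ with $v^m\in(\co_p(Y^m))_n$. Writing $\sum_m\co_p(Y^m)$ for this matrix set, we obtain from the proofs of Proposition~\ref{prop:hull-to-nuclear} and Theorem~\ref{thm:main} that
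\[
\kappa_p^o(T)=\inf\Big\{\sum_m\n{Y^m}_{S_p[F]}\;:\;Y^m\text{ finite},\ T(\B_E)\subset\sum_m\co_p(Y^m)\Big\}.
\]
In this form the triangle inequality for $\kappa_p^o$ follows by merging two sequences.

\end{document}
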